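# Internal Shortest Absent Word Queries in $O(n\sqrt{\log_\sigma n})$ Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We preprocess a text of length $n$ over an alphabet of size $\sigma$ so that a shortest word absent from any given fragment can be reported in constant time. The best previous constant-time structure takes $O(n\log n)$ bits and is built in $O(n\log_\sigma n)$ time. Ours takes $O(n\sqrt{\log_\sigma n})$ bits and is built in $O(n\min\{\log\sigma+\log\log n,\ \log_\sigma n\})$ time. We also prove that encoding just the lengths of the answers takes $\Theta(n\min\{\log\sigma,\sqrt{\log_\sigma n}\})$ bits. Our space bound is therefore optimal when $\log\sigma=\Omega(\log^{1/3}n)$.

## 1. Introduction

Let $T[0..n)$ be a text over an alphabet $\Sigma\subseteq\{0,\dots,n^{O(1)}\}$ of size $\sigma\ge2$. Write $\lambda(S)$ for the length of a shortest word over $\Sigma$ that does not occur in $S$. An *internal shortest absent word query* $(a,b)$, with $0\le a<b\le n$, asks for such a word for $S=T[a..b)$. The answer is given as the endpoints of a fragment of $T$, possibly followed by one letter. We use the word RAM with $\Theta(\log n)$-bit words. Logarithms are binary unless a base is shown.

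**Previous results.** Badkobeh, Charalampopoulos and Pissis [1] introduced the problem. To my knowledge, the best bounds are those of Badkobeh, Charalampopoulos, Kosolobov and Pissis [2], shown below. Charalampopoulos et al. [3] recently computed one shortest absent word of a whole packed text in $O(n\log\sigma/\sqrt{\log n})$ time, but that algorithm does not support fragment queries.

| | Space in bits | Query | Construction |
|---|---|---|---|
| [2, Theorem 1] | $O(n\log n)$ | $O(1)$ | $O(n\log_\sigma n)$ |
| [2, Section 4] | $O(n\log_\sigma n)$ | $O(\log\log_\sigma n)$ | $O(n\log_\sigma n)$ |
| This paper | $O(n\sqrt{\log_\sigma n})$ | $O(1)$ | $O(n\min\{\log\sigma+\log\log n,\ \log_\sigma n\})$ |

**New results.**

**Theorem 1.** There is a data structure of $O(n\sqrt{\log_\sigma n})$ bits that answers internal shortest absent word queries in $O(1)$ worst-case time without access to $T$. It can be built deterministically in $O(n\min\{\log\sigma+\log\log n,\ \log_\sigma n\})$ time.

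**Theorem 2.** For $2\le\sigma\le n/3$, the logarithm of the number of distinct functions $(a,b)\mapsto\lambda(T[a..b))$, over all $T\in\Sigma^n$, is
$$\Theta\big(n\min\{\log\sigma,\ \sqrt{\log_\sigma n}\}\big).$$

Compared with the main theorem of [2], the space bound drops by a factor of $\sqrt{\log n\log\sigma}$ for every alphabet. The construction time is $O(n\log\log n)$ for alphabets of polylogarithmic size, and is always $O(n\sqrt{\log n})$.

By Theorem 2, if $\log\sigma=\Omega(\log^{1/3}n)$ and $\sigma\le n/3$, no structure without free access to $T$ can be asymptotically smaller, whatever its query time. For smaller alphabets I do not prove that the space is optimal. The question in [2] of linear-time construction also remains open.

**Methods and credit.** From [2] we take the rank/select representation of minimal windows, the predecessor search over word lengths, and the stability principle of Lemma 4. We use the synchronizing sets of Kempa and Kociumaka [4], which are also used for absent words in [3]. The new ingredients are a bound on minimal windows across many lengths at once (Section 3), a word-parallel algorithm for finding them (Section 5), and the lower-bound construction (Section 6).

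## 2. Preliminaries

We use four known tools.

* **Rank and select [5, 6].** A packed vector of $m$ bits can be equipped with constant-time rank and select in $O(1+m/\log n)$ time and $O(m+\log n)$ bits. All instances share tables that take $O(n)$ bits and time.
* **Fusion trees [7].** A set of $k\le\log n$ word-sized keys can be preprocessed in $O(\log^4n)$ time into $O(k)$ words, so that the rank of a query is found in $O(1)$ time.
* **Synchronizing sets [4].** For a string $Z$ of length $O(n)$ and $\tau\le|Z|/2$, one can deterministically compute in $O(n)$ time a set $S$ of $O(n/\tau)$ positions with two properties, wherever the fragments named exist. Whether $p\in S$ depends only on $Z[p..p+2\tau)$. Also, $S\cap[x,x+\tau)=\emptyset$ if and only if $Z[x..x+3\tau-1)$ has a period at most $\tau/3$.
* **Turing machine simulation [8].** Fix a multitape Turing machine. After $O(n)$ preprocessing, $t$ steps on packed inputs of length $m$, where $m+t\le n^{O(1)}$, can be simulated in $O(1+(m+t)/\log n)$ time. One tabulates the effect of $\varepsilon\log n$ steps on the state and the cells near the heads.

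If a letter of $\Sigma$ is missing from $T$, it answers every query. Otherwise, rename the letters to $0,\dots,\sigma-1$ by radix sort. Compute and store one shortest absent word of $T$ in $O(n)$ time [2, Proposition 1]. Put $L=\lambda(T)-1$, so that $\sigma^L\le n$. The lengths $1,\dots,L$ are called *levels*.

Let $X$ be the two-way infinite string $X[i]=T[i\bmod n]$. Every word of length at most $L$ has an occurrence starting among any $n$ consecutive positions of $X$.

A *$j$-gap* is a pair $(x,y)$, with $x<y$, of consecutive occurrences in $X$ of the same word of length $j$. A pair $(x',y')$ *encloses* $(x,y)$ if $x'<x$ and $y<y'$. Let $G_j$ be the set of $j$-gaps with $-n\le x<n$ that no $j$-gap encloses. Define
$$E_j(a)=j+\max\{y:(x,y)\text{ is a }j\text{-gap and }x<a\}.$$

**Lemma 3.** Let $1\le j\le L$ and $0\le a<b\le n$.

1. The maximum defining $E_j(a)$ is attained in $G_j$.
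2. $E_1(a)<\dots<E_L(a)$, and $\lambda(T[a..b))=1+|\{i\le L:E_i(a)\le b\}|$.
3. Suppose $j=\lambda(T[a..b))$ and $(x,y)$ attains the maximum. Then the word of this gap is absent from $T[a..b)$, and $x$ or $y$ lies in $[0,n-j]$.
4. Every $(x,y)\in G_j$ satisfies $\sigma^j\le y-x\le n$.

*Proof.* Each word of length $j$ has exactly one gap with $x<a\le y$. So the maximizing gap has $y\ge a$, and hence $x\ge-n$. No gap encloses it. This proves (1).

It also shows that $E_j(a)$ is the least $e$ such that $X[a..e)$ contains all words of length $j$. If $X[a..e)$ contains all words of length $j+1$, then $X[a..e-1)$ contains all words of length $j$. This proves (2).

In (3), the word is absent because $x<a$ and $y+j>b$. It occurs at some $z\in[0,n-j]$. If $z\ge y$, then $y\in[0,n-j]$. Otherwise $0\le z\le x$, and $x+j\le b$ because $j\le b-a+1$.

For (4), each of the other $\sigma^j-1$ words must start somewhere in $(x,y)$, or one of its gaps would enclose $(x,y)$. The upper bound follows from periodicity. ∎

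The next lemma is a variant of one in [2, Section 5].

**Lemma 4.** If $\lambda=\lambda(Z)$ and $Y$ is nonempty, then $\lambda\le\lambda(YZ)\le\lambda+2+\log_\sigma\lceil2|Y|/\lambda\rceil$.

*Proof.* The first inequality is immediate. Let $W$ be absent from $Z$, with $|W|=\lambda$. If $Wc$ and $Wc'$ have respective periods $\pi,\pi'\le\lambda/2$, then
$$c=W[\lambda-\pi]=W[\lambda-\pi-\pi']=W[\lambda-\pi']=c'.$$
So for some letter $c$, the word $Wc$ has no such period. Its occurrences in $YZ$ start in $Y$ and are more than $\lambda/2$ apart. There are at most $m=\lceil2|Y|/\lambda\rceil$ of them. Hence some extension of $Wc$ by $\lfloor\log_\sigma m\rfloor+1$ letters is absent. ∎

## 3. Covering the gaps by few bundles

A *scale* is a power of two $\tau\ge16$ with $3\tau\le L$. Its levels are the $j\le L$ in $[3\tau,6\tau)$. Every level $j\ge48$ belongs to exactly one scale. Fix a scale and put
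$$N=\lceil n/\tau\rceil,\qquad s=2^{\lfloor(\log\tau)/2\rfloor}=\Theta(\sqrt\tau).$$

A *bundle* is a set of gaps of one level and one length $y-x$ whose starts lie in an interval of $s$ positions. Using an $s$-bit mask, a bundle fits in $O(1)$ words.

**Lemma 5.** The sets $G_j$ of all levels of one scale are together covered by $O(n)$ bundles, with all endpoints in $[-3n,5n)$.

The rest of this section proves the lemma.

### 3.1 Exceptional gaps

Call a word of length at least $3\tau$ *exceptional* if its prefix of length $3\tau$ has a substring of length $2\tau$ with a period at most $\tau/3$. Its starting positions and gaps are also called exceptional. There are $O(\tau\sigma^{i-5\tau/3})$ exceptional words of length $i$.

For each $J\in\{3\tau,4\tau,5\tau\}$ with $J\le L$, put $J'=\min\{J+\tau,L\}$. Cut $[-n,2n)$ into chunks of length $\sigma^J$. In each chunk, keep the first and last starting position of every exceptional word of length $J'$. The number of kept positions is
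$$O(n\sigma^{-J}\cdot\tau\sigma^{J-2\tau/3})=O(N).$$

Let $J\le j\le J'$. In each chunk, the first and last occurrence of every exceptional word of length $j$ have been kept. So two consecutive kept occurrences of such a word form a $j$-gap whenever they lie in different chunks. By Lemma 3(4), these $O(N)$ gaps include all exceptional gaps of $G_j$. Make each a singleton bundle. The scale gets $O(n)$ such bundles.

They can be computed in $O(n)$ time. Exceptional positions are found by a scan, using a table of the $\sigma^{2\tau}\le n^{2/3}$ words of length $2\tau$. One radix sort for each $J$ finds the kept positions. Each level then needs a radix sort of $O(N)$ keys of $O(\log n)$ bits, which takes $O(N+\sqrt n)=O(N)$ time.

### 3.2 Anchors and pairs

Compute a synchronizing set $S$ of $X[-3n..5n)$. The *core* of a position $p$ is $X[p..p+2\tau)$. An *anchor* is a position in $S\cap[-2n,4n)$ whose core has no period at most $\tau/3$. There are $O(N)$ anchors, and the definitions give three properties.

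* **(A1)** Whether $p\in[-2n,4n)$ is an anchor depends only on its core.
* **(A2)** Distinct anchors with equal cores are more than $\tau/3$ apart.
* **(A3)** If $x\in[-n,n)$ is not exceptional, then $[x,x+\tau)$ contains an anchor.

For $0\le l<\tau$ and $2\tau\le r<6\tau$, the *$(l,r)$-context* of $p$ is $X[p-l..p+r)$. An *$(l,r)$-pair* is a pair of anchors $p<q$ that have the same $(l,r)$-context, such that no anchor between them has that context. By (A1), $(p-l,q-l)$ is then an $(l+r)$-gap. The pair is *central* if $-n\le p<q<3n$.

Split the offsets $l\in[0,\tau)$ into four equal intervals, called *quarters*. For a quarter $Q$, let $\Pi(j,Q)$ be the set of all $(l,j-l)$-pairs with $l\in Q$. A member of $\Pi(j,Q)$ is *unbeaten* if no member with the same core encloses it.

*Every non-exceptional gap in $G_j$ comes from a central unbeaten pair.* By (A3) and (A1), it equals $(p-l,q-l)$ for a central $(l,j-l)$-pair $(p,q)$. Suppose this pair is enclosed by a pair $(p',q')$ with the same core and an offset $l'$ in the same quarter. By (A2), both $p-p'$ and $q'-q$ exceed $\tau/3>|l-l'|$. Then the gap $(p'-l',q'-l')$ encloses the given gap, a contradiction.

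*Each $\Pi(j,Q)$ has $O(N)$ unbeaten pairs.* Number the anchors of one core from left to right. If two distinct pairs have the same sum of numbers, one encloses the other. So the sum is injective on the unbeaten pairs of that core.

### 3.3 Counting across levels

Split each quarter into *segments* of $s$ consecutive offsets. A *piece* is a tuple $(j,K,p,q)$ such that $K$ is a segment of a quarter $Q$, the pair $(p,q)$ is central and unbeaten in $\Pi(j,Q)$, and the *mask*
$$\{l\in K:(p,q)\text{ is an }(l,j-l)\text{-pair}\}$$
is nonempty. Each piece describes a bundle, and these bundles cover all non-exceptional gaps of the sets $G_j$. It remains to show that there are $O(n)$ pieces.

**Claim.** A triple $(K,p,q)$ gives a piece at no more than two levels.

*Proof.* Suppose it gives pieces at levels $j$ and $j'\ge j+2$. Take $l$ in the mask at level $j$, and let $W$ be the $(l,j-l)$-context of $p$. There are at least four words $WU$ of length $j'$. Choose one that is the $(l,j'-l)$-context of neither $p$ nor $q$. Then it is the $(l,j'-l)$-context of no anchor in $[p,q]$.

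Since $j'\le L$, periodicity and (A1) give anchors with this context in both $[-2n,-n)$ and $[3n,4n)$. Hence an $(l,j'-l)$-pair with the same core encloses $(p,q)$. This contradicts $(p,q)$ being unbeaten at level $j'$. ∎

For fixed $j,p,q$, let $\Lambda$ be the set of offsets $l\in[0,\tau)$ at which $p$ and $q$ have equal $(l,j-l)$-contexts. It is an interval. Call a piece with $K=[c,c+s)$ *deep* if $[c-s,c+s)\subseteq\Lambda$.

Among the segments meeting $\Lambda$, only the first two and the last can fail this condition. So each unbeaten pair gives at most three pieces that are not deep. Over the whole scale there are $O(\tau N)=O(n)$ of these.

For a deep piece, let $r^*$ be the least multiple of $s$ with $r^*\ge j-c$. Since $c+s-1$ and $c-s$ lie in $\Lambda$, the anchors $p$ and $q$ have equal $(c+s-1,r^*)$-contexts. This context contains the $(l,j-l)$-context for each $l$ in the mask. Therefore $(p,q)$ is a $(c+s-1,r^*)$-pair, and $(p,K,r^*)$ determines $q$.

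There are $O(N(\tau/s)^2)=O(n)$ choices of $(p,K,r^*)$. By the Claim, each accounts for at most two deep pieces. This proves Lemma 5. ∎

## 4. The data structure

### 4.1 Evaluating $E_j(a)$

A *staircase* for level $j$ is a set of $j$-gaps in $[-3n,5n)$ that contains $G_j$ and in which no gap encloses another. Distinct $j$-gaps have distinct starts and distinct ends. So in a staircase, the $i$-th start is matched to the $i$-th end.

We store the starts and the ends as two bit vectors. By Lemma 3(1), the last gap starting before $a$ attains $E_j(a)$. Rank and select find it in $O(1)$ time.

Levels below 48 use $G_j$, with $O(n)$ bits in total. The other levels use any staircases contained in the bundles of Lemma 5, for example the sets $G_j$.

At scale $\tau$, cut each bit vector into *cells* of $s$ positions. Store one bit per cell saying whether it is nonzero, and store the concatenation of the nonzero cells. Rank and select on these two vectors give rank and select on the original vector in $O(1)$ time.

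The starts of a bundle meet at most two cells, and so do its ends. The scale therefore uses
$$O(\tau\cdot n/s+ns)=O(n\sqrt\tau)$$
bits. Summing over scales gives $O(n\sqrt L)$ bits.

### 4.2 Finding the answer length

Let $\lambda=\lambda(T[a..b))$. Put $g=\lceil\log^5n\rceil$ and $d=2+\lceil\log_\sigma(2g)\rceil$, so $d\ge3$.

For each multiple $a'$ of $g$ in $[0,n)$, store a fusion tree on $E_1(a'),\dots,E_L(a')$. This takes $O(n)$ bits and time in total. Given a query, round $a$ down to such an $a'$ and compute $\lambda'=\lambda(T[a'..b))$ by Lemma 3(2). Lemma 4 gives
$$\lambda'-d\le\lambda\le\lambda'.$$
If $\sigma\ge\log n$, then $d=O(1)$, and we find $\lambda$ by testing these levels.

Now assume $\sigma<\log n$, so that $d=O(\log\log n)$. For each $0\le i\le L/d$ and each multiple $a''\in[0,n)$ of $g_i=\max\{1,id\}$, store a *blind trie* [9, 10] on the keys
$$E_j(a''),\qquad id<j\le\min\{L,(i+3)d\}.$$

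The blind trie stores only the position of the highest differing bit of each two consecutive keys. These positions describe the compacted binary trie of the keys. It takes $O(d\log\log n)$ bits and is built in $O(d)$ time.

To rank $b$ among the keys, follow the bits of $b$ at the branching positions. This reaches a key with a longest common prefix with $b$, which we evaluate by Section 4.1. The rank is determined by the trie, the leaf reached, the highest bit in which its key differs from $b$, and their comparison. Since the trie has $O((\log\log n)^2)$ bits, all this takes $O(1)$ lookups in shared tables of $n^{1/2+o(1)}$ bits, reading $b$ in parts of $\frac12\log n$ bits.

For the query, take $i=\max\{0,\lfloor(\lambda'-1)/d\rfloor-1\}$. Then $id<\lambda\le(i+2)d$. Round $a$ down to a multiple $a''$ of $g_i$. Since $a-a''<\lambda$, Lemma 4 shows that $\lambda''=\lambda(T[a''..b))$ satisfies
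$$id<\lambda\le\lambda''\le\lambda+3\le(i+3)d.$$
The blind trie therefore gives $\lambda''$, and testing at most four levels gives $\lambda$.

The total number of keys in the tries is $\sum_iO(nd/g_i)=O(n\log\log n)$. They take $O(n\log\log n)$ time and $O(n(\log\log n)^2)$ bits. Both are within Theorem 1, because here $\log_\sigma n>\log n/\log\log n$.

Finally, if $\lambda\le L$, Lemma 3(3) gives a fragment of $T$ spelling an answer. If $\lambda=L+1$, we return the stored absent word of $T$.

## 5. Construction

One radix sort and one scan of $X[-2n..3n)$ compute $G_j$ in $O(n)$ time. This gives the bound $O(n\log_\sigma n)$. We now prove the bound $O(n(\log\sigma+\log\log n))$. Put $\beta=\lceil\log\sigma\rceil$.

**Lemma 6.** All pieces of a scale, with their masks, can be computed in time
$$O\big(n+n\tau\beta(\beta+\log\tau)/\log n\big).$$

*Proof.* We use $O(n)$ ordinary RAM time and polylogarithmically many calls to fixed multitape Turing machines. The calls total $O(n\tau\beta(\beta+\log\tau))$ *machine steps*, so simulating them gives the bound.

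**Step 1: all context orders.** In *order $(l,r)$*, the anchors are sorted lexicographically by $(l,r)$-context, with ties broken by position. A *class* consists of the anchors with one context. Define three arrays, each listed in this order:

* $H_{l,r}$ holds the letters $X[p-l-1]$;
* $V_{l,r}$ holds the letters $X[p+r]$;
* $B_{l,r}$ marks the class boundaries.

On the RAM, compute $H_{l,2\tau}$ and $B_{l,2\tau}$ for all $l$, and $V_{0,r}$ for all $r$. This takes $O(\tau)$ radix sorts of $O(N)$ anchors, hence $O(n)$ time. The other arrays follow from two rules.

* To pass to order $(l,r+1)$, take the bits of $V_{l,r}$ from most to least significant, and stably partition each current class by that bit. Carrying $H_{l,r}$ along produces $H_{l,r+1}$ and $B_{l,r+1}$.
* To pass to order $(l+1,r)$, take the bits of $H_{l,r}$ from least to most significant, and stably partition the whole list by that bit. Carrying $V_{l,r}$ along produces $V_{l+1,r}$.

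These are the partitions used in the wavelet tree [11] and the wavelet matrix [12]. Here each rule supplies the letters needed by the other, so text positions are never carried. Process the orders by increasing $l+r$. Each rule makes $\beta$ passes over $O(N\beta)$ bits. The total is $O(\tau^2N\beta^2)=O(n\tau\beta^2)$ machine steps.

Call each pass a *refinement*. It splits every class by one bit. In every intermediate order, classes are contiguous and internally sorted by position. Anchors with equal bits keep their relative order. For each refinement we save its bits twice, listed in the old order and in the new order.

**Step 2: operations on chains.** Fix any of these orders, including the intermediate ones. A *chain* is a set of pairs $p<q$, each within one class, such that no pair encloses another of the same class.

When anchors are replaced by their ranks, a chain can be listed with both coordinates nondecreasing. We write the increments in unary, which takes $O(N)$ bits. The following two operations each take $O(N)$ machine steps.

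*Merge.* Given two chains, we form their union and discard pairs enclosed by another of the same class. Repeatedly compare the first remaining rank pairs of the two chains:

* If they are equal, output one copy and advance both chains.
* Otherwise, if one is coordinatewise at most the other, output it and advance its chain.
* Otherwise one encloses the other, so they lie in the same class. Discard the inner pair.

When one chain is exhausted, output the rest of the other. Each output pair is coordinatewise at most all remaining pairs, so the output is a chain. Only enclosed pairs are discarded.

The comparisons and the output need only the differences between the two current pairs and the last output pair. We keep these in signed unary counters, whose total change is $O(N)$.

*Undo a refinement.* Both anchors of a pair have the same refinement bit. Split the chain by this bit. The $i$-th anchor with bit $c$ in the new order is the $i$-th anchor with bit $c$ in the old order. So forward scans of the saved vectors convert each half into a chain in the old order. Merge the halves.

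**Step 3: unbeaten pairs.** Fix $j$ and $Q$, and form a complete binary tree over the offsets of $Q$. A node $[c,c+k)$ will hold a chain in order $(c,j-c-k+1)$.

Leaf $l$ holds all $(l,j-l)$-pairs, read from $B_{l,j-l}$. At an internal node, undo $k/2$ right extensions on the left child's chain and $k/2$ left extensions on the right child's chain. Each extension consists of $\beta$ refinements. Then merge the two chains. At the root, undo $O(\tau)$ more extensions to reach order $(0,2\tau)$.

All anchors in a class have the same core, so an unbeaten pair is never discarded. Every other pair is enclosed by an unbeaten pair with the same core, so it cannot be in the final chain. Thus the final chain is exactly the set of unbeaten pairs.

Each depth of the tree uses $O(\tau\beta)$ operations. Over all $j$ and $Q$, this is $O(\tau^2N\beta\log\tau)=O(n\tau\beta\log\tau)$ machine steps.

**Step 4: masks.** Decode each final chain on the RAM, using the explicitly sorted order $(0,2\tau)$, and flag its central pairs. This takes $O(n)$ time over the scale.

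Every split and merge preserves the order within each list. It can therefore log in $O(N)$ bits which input pairs became which output pairs. Use these logs to pass the flags back to the leaves, at the cost of Step 3. Now a pair is flagged exactly when it is central and unbeaten.

For each segment $K$, rerun its subtree on the flagged pairs only, attaching an $s$-bit mask to each. Leaf $l$ starts with the mask $\{l\}$, and equal pairs take the union of their masks when merged. No flagged pair is discarded. So node $K$ receives exactly the pieces for $(j,K)$, with their masks.

If there are $z_{j,K}$ such pieces, every list in this subtree has at most $z_{j,K}$ pairs. The rerun costs
$$O\big(s\beta\log s\,(N+sz_{j,K})\big)$$
machine steps. Section 3.3 gives $\sum z_{j,K}=O(n)$. Since $s^2\le\tau$, the total is $O(n\tau\beta\log\tau)$.

It remains to turn ranks into text positions. Within the same bound, undo fewer than $s$ right extensions at each node $K$, reaching an order $(l,r)$ with both $l$ and $r$ divisible by $s$. There are only $O((\tau/s)^2)=O(\tau)$ such orders. We can sort the anchors explicitly in all of them in $O(n)$ time.

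Read each list with table lookups that skip long runs of the unary code. This takes $O(1+N/\log n+z_{j,K})$ time per list, and $O(n)$ in total. ∎

**From bundles to staircases.** Take the bundles of Section 3.1 and Lemma 6. At each level we delete the gaps enclosed by another gap of these bundles. The result is a staircase.

Split the bundles so that the starts of each lie in one cell. Radix sort them by level, cell and decreasing gap length, and unite the masks of equal keys. Scan them in this order.

A gap $(x,x+\delta)$ is enclosed by a gap starting in an earlier cell exactly when $x+\delta$ is less than the largest end from those cells. It is enclosed by a gap starting in its own cell exactly when $x$ belongs to
$$D_\delta=\bigcup\,[x',\,x'+\delta'-\delta),$$
where the union is over the gaps $(x',x'+\delta')$ of that cell with $\delta'>\delta$. Here $x'=x$ is impossible, because a position starts only one $j$-gap.

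Keep $D_\delta$, restricted to the cell, as an $s$-bit mask. For consecutive lengths $\delta_1>\delta_2$, let $M$ be the set of starts of length $\delta_1$. Then, with $+$ denoting the sumset,
$$D_{\delta_2}=\big(D_{\delta_1}+[0,\delta_1-\delta_2]\big)\cup\big(M+[0,\delta_1-\delta_2)\big).$$
The difference can be capped at $s$, so this is one table lookup. Each bundle is therefore filtered in $O(1)$ time.

Writing and compressing the bit vectors takes $O(n/\log n)$ time per level and $O(1)$ per bundle. Building their rank and select structures takes $O(n)$ time overall.

There are $O(\log\log n)$ scales, and $\sum_\tau\tau\beta=O(L\beta)=O(\log n)$. Summing Lemma 6 and adding Section 4.2 gives $O(n(\log\sigma+\log\log n))$ time. Choosing the faster of the two constructions proves Theorem 1. ∎

## 6. The encoding bound

The upper bound in Theorem 2 follows by storing either $T$ or the structure of Theorem 1. We prove the lower bound. Notation is local to this section.

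First, $\Omega(n)$ bits are always needed. Let $P=0\,1\cdots(\sigma-1)$, and obtain $P'$ by replacing any subset of its nonzero letters by $0$. In $PP'P$, consider the fragment strictly between the occurrences of $c\ne0$ in the two copies of $P$. It misses a letter exactly when $c$ was replaced. Concatenating $\lfloor n/(3\sigma)\rfloor$ such strings and padding encodes $\Omega(n)$ bits.

Put
$$r=\Big\lfloor\min\big\{\log\sigma-2,\ \tfrac18\sqrt{\log_\sigma n}\big\}\Big\rfloor.$$
It now suffices to prove a bound of $\Omega(nr)$ when $r$ exceeds a sufficiently large absolute constant.

We build a text with $\Omega(nr)$ windows. Each contains all words of some length, except possibly one designated word. Random parts of the text decide which designated words occur, and we show that the outcome has entropy $\Omega(nr)$. The deterministic parts apply matrices to the digits of a counter, as in digital low-discrepancy sequences [13, 14].

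### 6.1 Parameters and frames

Let $h=16r^2$, and choose a multiple $m$ of 256 with
$$\frac{\sigma}{200h}\le m\le\frac{\sigma}{100h}.$$
The letters $0,\dots,m-1$ are *markers*. Since $m=\Omega(\sigma/\log^2\sigma)$, the prime number theorem with its classical error term gives a prime $q\in[\sigma,\sigma+m]$. With $\gamma=\sigma-m$, we have
$$(q/\gamma)^h\le2,\qquad 2^r\le\gamma/2. \tag{1}$$

A *block* is a string of length $2h+1$. Its middle position is the *centre*. The other positions, numbered $1,\dots,2h$ from left to right, are *rows*.

A *frame* of size $k\in[h/2,h]$ and offset $l\in[0,k]$ is the interval of rows $I=[h-l+1,h-l+k]$. For a block $B$, let $B[I]$ be the substring of length $k+1$ formed by these rows and the centre.

For each even $k\in[h/2,h]$, put
$$f_k=h+1-2r-4r\big((k/2)\bmod2r\big).$$
The $r$ frames of size $k$ starting at rows $f_k,f_k+2,\dots,f_k+2r-2$ are *special*. Their offsets lie in $[2,h/2]$, and each ends at an even row. Their union $U_k$ has $k+2r-2$ rows. Let $F=\Theta(rh)$ be the total number of special frames.

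For a matrix $M$ and an interval $I$ of rows, let $M\langle I\rangle$ be the square submatrix on rows $I$ and columns $1,\dots,|I|$.

**Lemma 7.** There are $2h\times(h+1)$ matrices $A$ and $C$ over $\mathbb F_q$, with no zero in their first columns, such that:

1. column $k+1$ of $A$ vanishes on $U_k$ for every even $k\in[h/2,h]$, and $A\langle I\rangle$ is nonsingular for every special frame $I$;
2. for every interval $I$ of at most $h+1$ rows, $C\langle I\rangle$ is singular if and only if $I$ is special.

*Proof.* For $A$, place the prescribed zeros and make the other entries indeterminates. We check Hall's condition for the nonzero entries of $A\langle I\rangle$, where $I$ is special of size $k$.

A set of columns that includes one without prescribed zeros meets all rows. Any other nonempty set is contained in $\{d+1,d+3,\dots,k-1\}$, where $d+1$ is its least column. It has at most $(k-d)/2$ columns and meets every row of $I\setminus U_d$. There are two cases.

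* If $k-d\ge4r$, then $|I\setminus U_d|\ge k-d-2r\ge(k-d)/2$.
* If $k-d<4r$, then $|f_k-f_d|\ge4r$. So $I$ extends at least $2r>(k-d)/2$ rows beyond one end of $U_d$.

Thus each required determinant is a nonzero polynomial. The product of these determinants and the entries of the first column has degree $O(r^5)<2^r<q$. It is therefore nonzero at some point over $\mathbb F_q$.

Build $C$ row by row, and consider the choice of row $y$. For $k\le\min\{y,h+1\}$, the preceding $k-1$ rows are independent on the first $k$ columns. This is immediate by induction if they do not form a special frame. If they do, adding the row before them gives an interval of odd size $k$, whose matrix is nonsingular.

Let $z_k$ span the kernel of that $(k-1)\times k$ matrix, padded with zeros to length $h+1$. A new row $v$ makes $C\langle[y-k+1,y]\rangle$ singular exactly when $v\cdot z_k=0$.

If $y$ is odd, no special frame ends at $y$. Choose $v$ outside the at most $h+1<q$ hyperplanes. If $y$ is even, no special frame ends at $y-1$, so coordinate $k$ of each $z_k$ is nonzero. The vectors $z_k$ are then independent, and we can prescribe $v\cdot z_k$ to be 0 or 1 as required. Intervals of size one show that the first column has no zero. ∎

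### 6.2 The text

Put $P_k=mq^k$. An integer $t\ge0$ has digits $t_0=t\bmod m$ and $t_d=\lfloor t/(mq^{d-1})\rfloor\bmod q$ for $d\ge1$.

For $M\in\{A,C\}$, define a block $M_t$ as follows. Its centre is $t_0$. Its rows are the entries of $M(t_1,\dots,t_{h+1})^{\mathsf T}$, represented in $[0,q)$ and then reduced modulo $\sigma$. Under this reduction a non-marker has exactly one preimage, and a marker has one or two.

A *$k$-group* is a set of $P_k$ consecutive indices starting at a multiple of $P_k$. In it, the digits $t_0,\dots,t_k$ take all values while the others stay fixed. For a frame $I$ of size $k$, this gives three facts.

* **(B1)** If $M\langle I\rangle$ is nonsingular, every word of length $k+1$ with a marker at the offset of $I$ appears as $M_t[I]$ in each $k$-group. If the word has no other marker, it appears exactly once.
* **(B2)** If $M\langle I\rangle$ is singular, $M_t[I]$ takes at most $P_k/q$ values in a $k$-group.
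* **(B3)** Averaged over a 1-group, $M_t$ has at most $2h\cdot2m/q\le1/25$ markers outside its centre.

We also need to cover words without markers. For each $1\le i<\sigma/m$, put $\sigma_i=\sigma-im$. Define *background stream $i$* by the same digit construction, using $\mathbb Z/\sigma_i\mathbb Z$ in place of $\mathbb F_q$ and the Pascal matrix with $(y,d)$ entry $\binom{y}{d-1}$. Add $im$ to each row value, and use the centre $im+(t_0\bmod\sigma_i)$. These blocks have no markers.

Any $k$ consecutive rows of the Pascal matrix have determinant 1 on the first $k$ columns, by repeated differencing. So, for $h/2\le k\le h$, any $2m\sigma_i^k$ consecutive blocks of stream $i$ contain every word of length $k+1$ whose least letter lies in $[im,(i+1)m)$. To see this, place that letter at the centre.

Set $\rho_i=3(\sigma_i/\sigma)^{h/2}$. Then $\rho_i\le3e^{-i/400}$, so $\sum_i\rho_i=O(1)$.

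The text consists of rounds $t=0,\dots,R-1$. Round $t$ contains, in order:

1. the block $A_t$;
2. the blocks $C_{2t}$ and $C_{2t+1}$;
3. the next $\lfloor\rho_i(t+1)\rfloor-\lfloor\rho_it\rfloor$ blocks of each background stream $i$;
4. if $256\mid t$, a random block $Y_t$, with a uniform marker at the centre and uniform non-markers elsewhere, all chosen independently.

Follow every block by $h$ copies of a fixed non-marker. A word of length at most $h+1$ then meets at most one block. The positions of all blocks are deterministic.

The total length is at most $c_0Rh$ for an absolute constant $c_0$. Let $R$ be the largest multiple of $P_{h+1}$ with $c_0Rh\le n$, and pad with non-markers to length $n$. Since $P_{h+1}\le(2\sigma)^{h+2}\le\sigma^{3h}\le n^{3/4}$, we have $R=\Theta(n/h)$.

### 6.3 Windows that test one word

A *candidate* is a pair $(t,I)$ such that $0\le t<R$, the frame $I$ is special of some size $k$, the digit $t_{k+1}$ is not $q-1$, and the word $W=A_t[I]$ has exactly one marker.

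The digits above $k+1$ are constant on $[t,t+P_k]$, and $t+P_k<R$. By Lemma 7(1), for each special frame $I'$ of size $k$ and each $t'\in[t,t+P_k]$, the word $A_{t'}[I']$ depends only on $t'\bmod P_k$. In particular $A_{t+P_k}[I]=W$, and (B1) gives
$$A_{t'}[I]\ne W\qquad\text{for }t<t'<t+P_k. \tag{2}$$

The candidate's *window* is the fragment spanning the two occurrences $A_t[I]$ and $A_{t+P_k}[I]$, with its first and last letters removed.

**Lemma 8.** The window contains every word $W'\ne W$ of length $k+1$.

*Proof.* The window contains items 2–4 of $P_k$ consecutive rounds.

If $W'$ has no marker, it occurs in a background stream, because stream $i$ contributes at least $\rho_iP_k-1\ge2m\sigma_i^k$ consecutive blocks.

Otherwise choose a marker of $W'$, and let $I'$ be the frame of size $k$ with that offset. If $I'$ is not special, apply (B1) to a $k$-group among the $2P_k$ blocks of $C$ in the window.

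If $I'$ is special, then $W'=A_{t'}[I']$ either for some $t<t'<t+P_k$, or for both $t'=t$ and $t'=t+P_k$. The first case suffices. In the second case $I'\ne I$. The first occurrence lies in the window if $I'$ starts to the right of $I$, and the second does otherwise. ∎

Call a candidate *good* if no occurrence of $W$ in its window has its marker in a block of $A$ or $C$. This does not depend on the random blocks.

**Lemma 9.** There are at least $3RF/4$ good candidates.

*Proof.* Fix a special frame $I$ of size $k$, and count the indices $t$ that fail to give a good candidate.

The digit condition excludes $R/q$ indices. By (B3), extra markers in $W$ exclude at most $R/25$.

The blocks of $A$ and $C$ have at most $3R/25$ markers outside their centres. Given $I$, each such marker determines one occurrence of one word. By (2), this occurrence lies in the window of at most one candidate with that word and frame. So these markers exclude at most $3R/25$ indices.

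An occurrence of $W$ whose marker is a centre must use frame $I$. By (2), no block of $A$ gives such an occurrence inside the window.

Finally, candidates with $t$ in one $k$-group have distinct words, and their windows involve at most four $k$-groups of $C$. By (B2), the centres of $C$ exclude at most $4P_k/q$ of them, and so at most $4R/q$ overall.

The total excluded is at most $R(5/q+4/25)\le R/4$. ∎

Call a good candidate $(t,I)$ of size $k$ *filled* if $Y_u[I]=A_t[I]$ for some random block with $t\le u<t+P_k$. Let $\Phi$ be the set of filled candidates.

By Lemma 8 and the definition of good, a good candidate is filled exactly when its window has $\lambda>k+1$. Hence the answer lengths determine $\Phi$.

### 6.4 The entropy of $\Phi$

Below, $u$ and $v$ range over the multiples of 256 in $[0,R)$. For a possible value $Y$ of a random block, define
$$\mathcal C_u(Y)=\{\text{good }(t,I):t\le u<t+P_{|I|}\text{ and }Y[I]=A_t[I]\}.$$
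By (2), this set has at most one candidate per frame, so its size is at most $F$. Let $\mathcal E_u(\Phi,Y)$ be the event
$$|\mathcal C_u(Y)|\ge F/2\quad\text{and}\quad\mathcal C_u(Y)\subseteq\Phi.$$

**The event is likely for the actual block.** We always have $\mathcal C_u(Y_u)\subseteq\Phi$. A good candidate of size $k$ spans $P_k/256$ random blocks. Each matches it with probability $1/(m\gamma^k)\ge1/P_k$.

By Lemma 9, the average over $u$ of $\mathbb E|\mathcal C_u(Y_u)|$ is therefore at least $3F/4$. As these sizes never exceed $F$, the probabilities
$$\alpha_u=\Pr[\mathcal E_u(\Phi,Y_u)]$$
average at least $1/2$.

**The event is unlikely for an independent block.** Fix $u$ and a value $Y$. Let $Z_v$ count the special frames $I$ with $|v-u|<P_{|I|}$ and $Y_v[I]=Y[I]$. The variables $Z_v$ are independent, and $\mathcal E_u(\Phi,Y)$ implies $\sum_vZ_v\ge F/2$.

Suppose $Z_v>0$. Let $I$ be a smallest counted frame, of size $k$. The union of the counted frames is an interval, of some size $k+d$. At most $r$ frames of each size are counted, and at most one of size $k+d$. Hence $Z_v\le1+rd$.

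Given $I$ and $d$, there are at most $d+1$ choices for the union and at most $2P_k/256$ choices for $v$. The probability that $Y_v$ agrees with $Y$ on the union and the centre is $1/(m\gamma^{k+d})$. Using (1),
$$\sum_v\mathbb E\big[2^{Z_v}-1\big]\le\sum_{I\text{ special}}\frac1{64}\Big(\frac q\gamma\Big)^{|I|}\sum_{d\ge0}(d+1)\Big(\frac{2^r}\gamma\Big)^d\le\frac F8.$$
Independence and Markov's inequality now give
$$\Pr[\mathcal E_u(\Phi,Y)]\le2^{-F/2}\prod_v\mathbb E\,2^{Z_v}\le2^{-F/2}e^{F/8}\le2^{-F/4}.$$

**Conclusion.** The event $\mathcal E_u$ has probability $\alpha_u$ under the joint law of $(\Phi,Y_u)$, and at most $2^{-F/4}$ under the product of the marginals. The data-processing inequality for relative entropy gives
$$\mathrm I(\Phi;Y_u)\ge\alpha_uF/4-1.$$
Since the blocks $Y_u$ are independent,
$$\mathrm H(\Phi)\ge\sum_u\mathrm I(\Phi;Y_u)\ge\frac R{256}\Big(\frac F8-1\Big)=\Omega(nr).$$
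So $\Phi$ takes $2^{\Omega(nr)}$ values, and so does the function of answer lengths. This proves Theorem 2. ∎

## References

1. G. Badkobeh, P. Charalampopoulos, S. P. Pissis. Internal shortest absent word queries. *CPM 2021*, 6:1–6:18.
2. G. Badkobeh, P. Charalampopoulos, D. Kosolobov, S. P. Pissis. Internal shortest absent word queries in constant time and linear space. *Theoretical Computer Science* 922 (2022), 271–282. arXiv:2106.01763.
3. P. Charalampopoulos, M. Mohamed, S. P. Pissis, H. Verbeek, W. Zuba. Faster algorithms for shortest unique or absent substrings. *SWAT 2026*. arXiv:2605.04826.
4. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC 2019*. arXiv:1904.04228.
5. M. Babenko, P. Gawrychowski, T. Kociumaka, T. Starikovskaya. Wavelet trees meet suffix trees. *SODA 2015*.
6. J. I. Munro, Y. Nekrich, J. S. Vitter. Fast construction of wavelet trees. *Theoretical Computer Science* 638 (2016).
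7. M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. *Journal of Computer and System Sciences* 47 (1993).
8. J. Hopcroft, W. Paul, L. Valiant. On time versus space and related problems. *FOCS 1975*.
9. M. Ajtai, M. L. Fredman, J. Komlós. Hash functions for priority queues. *Information and Control* 63 (1984).
10. R. Grossi, A. Orlandi, R. Raman, S. S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. *STACS 2009*.
11. R. Grossi, A. Gupta, J. S. Vitter. High-order entropy-compressed text indexes. *SODA 2003*.
12. F. Claude, G. Navarro, A. Ordóñez. The wavelet matrix: an efficient wavelet tree for large alphabets. *Information Systems* 47 (2015).
13. H. Faure. Discrépance de suites associées à un système de numération (en dimension $s$). *Acta Arithmetica* 41 (1982).
14. H. Niederreiter. *Random Number Generation and Quasi-Monte Carlo Methods*. SIAM, 1992.
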